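\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Cut Sketches and Sparsifiers for Balanced Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many bits are needed to $(1\pm\eps)$-approximate the cuts of an $n$-node $\beta$-balanced directed graph with polynomially bounded weights. Cheng et al.\ (PODS, 2024) settled this question up to logarithmic factors. We settle it up to constant factors in the for-all model, and also in the for-each model once $\sqrt\beta/\eps\ge\log^3 n$. This requires new upper bounds as well as new lower bounds.

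In the for-each model, we show that $\Omega(n\sqrt\beta/\eps)$ bits are necessary and that $O(n\sqrt\beta/\eps+n\log^3 n)$ bits suffice. In the for-all model, we show that the answer is $\Theta\bigl(\frac{n\beta}{\eps^2}\log\frac{\eps^2n}{\beta}\bigr)$ bits throughout the range $\beta/\eps^2\le n/2$. We also prove that every $\beta$-balanced graph, with arbitrary weights, has a cut sparsifier with $O(n\beta/\eps^2)$ edges, which removes a factor of $\log n$ from the previous bound.
\end{abstract}

\section{Introduction}

A cut sparsifier of a graph is a reweighted subgraph in which every cut keeps its value up to a factor of $1\pm\eps$. For undirected graphs, Bencz\'ur and Karger~\cite{BK96} found sparsifiers with $O(n\log n/\eps^2)$ edges, and Batson, Spielman, and Srivastava~\cite{BSS12} reduced this to $O(n/\eps^2)$. One may also allow an arbitrary data structure, called a \emph{cut sketch}. If it must answer all cut queries correctly at once (the \emph{for-all} model), then its optimal size is $\Theta(n\log n/\eps^2)$ bits for $\eps=\omega(n^{-1/4})$~\cite{CKST19}. If it only has to answer any fixed query with probability $2/3$ (the \emph{for-each} model), then $\Omega(n/\eps)$ bits are necessary and $\tilde O(n/\eps)$ bits suffice~\cite{ACK16,JS18}.

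General directed graphs cannot be compressed below $\Omega(n^2)$ bits. The standard way around this is to assume that the graph is \emph{$\beta$-balanced}, so that the two directions of each cut differ in weight by a factor of at most $\beta$~\cite{EMPS16}. Building on Ikeda and Tanigawa~\cite{IT18}, Cen, Cheng, Panigrahi, and Sun~\cite{CCPS21} gave sparsifiers with $O(n\beta\log n/\eps^2)$ edges, and hence for-all sketches with $O(n\beta\log^2n/\eps^2)$ bits. They also gave for-each sketches with $O(n\sqrt\beta\log^3n/\eps)$ bits. Cheng, Li, Lin, Tai, Woodruff, and Zhang~\cite{CLL24} then proved lower bounds of $\Omega(n\beta/\eps^2)$ and $\tilde\Omega(n\sqrt\beta/\eps)$ bits in the two models. The second of these loses a power of $\log(1/\eps)$.

Recent work has not, to our knowledge, closed these gaps. Liu, Nguyen, Shah, and Woodruff~\cite{LNSW26} maintain a for-each sketch with $\tilde O(n\sqrt\beta/\eps)$ bits in turnstile streams. Sparsifiers of linear size are now known for $\ell_1$ norms~\cite{RR26} and for Eulerian graphs~\cite{PSZZ26}. Guarantees of that kind compare the error with the weight of a cut in both directions. To use one on a $\beta$-balanced cut we need accuracy $\eps/\beta$, which costs $\beta^2$ rather than $\beta$.

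\subsection{Our Results}

In the statements about sketches, weights are positive integers at most $n^c$ for a fixed $c\ge2$. We take $\eps$ below a small constant and make no attempt to optimize it.

\medskip
{\noindent\bf For-Each Cut Sketch.}
We remove the logarithmic factors from the lower bound of~\cite{CLL24} and from the leading term of the upper bound of~\cite{CCPS21}.

\begin{theorem}[Optimal For-Each Cut Sketch]\label{thm:each}
Let $\beta\ge1$ and $0<\eps\le1/700$, with $\sqrt\beta/\eps\le n/2$. A $(1\pm\eps)$ for-each cut sketch for $\beta$-balanced $n$-node graphs requires $\Omega(n\sqrt\beta/\eps)$ bits, and there is one with $O(n\sqrt\beta/\eps+n\log^3n)$ bits.
\end{theorem}

Thus the complexity is $\Theta(n\sqrt\beta/\eps)$ whenever $\sqrt\beta/\eps\ge\log^3n$. As far as we know, this is new even for undirected graphs. We do not determine the exact complexity for smaller $\sqrt\beta/\eps$. Some additive term is unavoidable: in a bidirected star whose weights are random powers of $4$ up to $n$, each leaf query reveals a weight, so Fano's inequality forces $\Omega(n\log\log n)$ bits.

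\medskip
{\noindent\bf For-All Cut Sketch.}
Here the optimal bound lies between the two known ones, and we determine it for all $\beta/\eps^2\le n/2$, which is the range considered in~\cite{CLL24}.

\begin{theorem}[Optimal For-All Cut Sketch]\label{thm:all}
Let $\beta\ge1$ and $0<\eps\le1/700$, with $\beta/\eps^2\le n/2$. The optimal size of a $(1\pm\eps)$ for-all cut sketch for $\beta$-balanced $n$-node graphs is
\[
\Theta\Bigl(\frac{n\beta}{\eps^2}\log\frac{\eps^2n}{\beta}\Bigr)\text{ bits.}
\]
\end{theorem}

The upper bound rests on a sparsification theorem that needs no assumption on the graph. Write $\out_w(S)$ for the weight leaving $S$, and $\cut_w(S)$ for the weight crossing $S$ in either direction.

\begin{theorem}[Linear-Size Directed Cut Sparsifiers]\label{thm:sparse}
Let $G=(V,E,w)$ be an $n$-node directed graph with positive real weights, and let $\beta\ge1$ and $0<\eps\le1$. There is $x\in\R_{\ge0}^E$ with $O(n\beta/\eps^2)$ nonzero entries such that, for all $S\subset V$,
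\[
|\out_x(S)-\out_w(S)|\le\eps\bigl(\out_w(S)+\cut_w(S)/\beta\bigr).
\]
In particular, if $G$ is $\beta$-balanced, then $x$ is a $(1\pm3\eps)$ cut sparsifier of $G$.
\end{theorem}

An edge of a sparsifier can be stored to sufficient precision in $O(\log n)$ bits. So for small $\eps$ and $\beta/\eps^2\le n^{0.99}$, Theorem~\ref{thm:all} shows that this number of edges is optimal. All of our upper bounds concern size only, and we make no claim about running time.

\subsection{Our Techniques}

{\noindent\bf For-Each Cut Sketch.}
The lower bound uses the Hadamard encoding of~\cite{CLL24}. Its logarithmic loss comes from bounding the largest encoded weight. We clip the weights instead, which corrupts only a small fraction of the encoded bits.

For the upper bound we follow the outline of~\cite{ACK16,CCPS21}: partition the graph into well-connected parts, and estimate a cut by summing over the vertices on the smaller side of each part. We have to avoid three logarithmic losses. First, we only ask for sublinear expansion, in the spirit of Koml\'os and Szemer\'edi~\cite{KS96}, and we obtain it by minimizing a potential. Second, this potential telescopes over the weight classes, so all classes together cost no more than one. Third, we store hash values of neighbors instead of their names. CountSketch~\cite{CCF02} is accurate enough at a vertex that has many heavy edges in the cut. The other vertices need a test with one-sided error, similar to a Bloom filter~\cite{Blo70}. That test is more expensive, but the same potential shows that an average vertex needs it in only a few weight classes.

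\medskip
{\noindent\bf For-All Cut Sketch.}
As in~\cite{CKST19}, the lower bound is a packing argument with sparse graphs, in which each edge carries a logarithmic amount of information. To separate two such graphs we use a cut that isolates a $\Theta(1/\beta)$ fraction of one side, a randomized form of the cuts in~\cite{CLL24}.

For the upper bound we round edge weights one at a time between an upper and a lower barrier, as in~\cite{BSS12}. We optimize the position of the barriers as in~\cite{ALO15}, and work in rounds of partial coloring as in~\cite{RR20,LWZ25}. The idea of measuring the remaining room by the volume of a polytope, and of following this volume along parallel lines, is due to Reis and Rothvoss~\cite{RR26}. Their polytopes are symmetric, so positive volume implies that they contain the origin. Ours are not symmetric. We therefore replace volume by the entropic barrier of Bubeck and Eldan~\cite{BE15}, evaluated at the origin. The main estimate (Lemma~\ref{lem:edge}) bounds the second-order loss at an edge by the product of a one-directional and a two-directional quantity. Only the latter pays a factor of $\beta$.

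\section{Preliminaries}

Graphs have no loops, and parallel edges are merged. A cut is a set $\varnothing\ne S\subsetneq V$. For an ordered pair $e=(a,b)$, let $c_e(S)=1$ if $a\in S$ and $b\notin S$, and let $c_e(S)=0$ otherwise. For a vector $x$ indexed by edges, put
\[
\out_x=\sum_ex_ec_e,\qquad \cut_x(S)=\out_x(S)+\out_x(V\setminus S).
\]
Inequalities between such functions are meant for all cuts. We write $C$ for a sufficiently large constant, which may change between uses.

\begin{definition}[$\beta$-Balanced Graphs]
A graph $G=(V,E,w)$ is $\beta$-balanced if it is strongly connected and $\out_w(V\setminus S)\le\beta\out_w(S)$ for every cut $S$. In this case $\cut_w\le2\beta\out_w$.
\end{definition}

\begin{definition}[Cut Sketches]
A cut sketch consists of a randomized map from graphs to bit strings and a randomized decoder, which takes the string and a cut $S$ and returns a number. The answer is correct if it lies in $(1\pm\eps)\out_w(S)$. The sketch is \emph{for-each} if every fixed $S$ is answered correctly with probability at least $2/3$. It is \emph{for-all} if, with probability at least $2/3$, all cuts are answered correctly.
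\end{definition}

We use three known results.

\begin{lemma}[Index~\cite{KNR99}]\label{lem:index}
Suppose that Alice sends one message about a uniformly random string of $h$ bits, and that Bob then predicts the bit at a uniformly random position with probability at least $2/3$. Then the message has $\Omega(h)$ bits.
\end{lemma}

\begin{lemma}[\cite{BSS12}]\label{lem:coarse}
For a strongly connected graph with integer weights at most $n^c$, a function $U$ with $\cut_w\le U\le2\cut_w$ can be stored in $O(n\log n)$ bits.
\end{lemma}

Here $U$ is the cut function of a scaled undirected sparsifier with $O(n)$ edges, whose weights are rounded up to multiples of $1/(2n^2)$.

\begin{lemma}[\cite{CW01}]\label{lem:smallball}
If $X\ne0$ is a linear function of a log-concave random vector, then $\Pr\bigl[|X|\le\eta(\E X^2)^{1/2}\bigr]\le C\eta$ for all $\eta>0$.
\end{lemma}

To \emph{round} $x\ge0$ \emph{to the grid} $\tau$ means to replace it at random by one of the two nearest multiples of $\tau$, keeping its expectation. The change is at most $\tau$, its variance is at most $\tau x$, and the result is nonzero with probability at most $x/\tau$.

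In the lower bounds we replace $\beta$ by $\lfloor\beta\rfloor$, and so assume that $\beta$ is an integer.

\section{For-Each Cut Sketch}

This section proves Theorem~\ref{thm:each}. We give the lower bound in Section~\ref{sec:each-lb}, construct the partitions in Section~\ref{sec:parts}, and build the sketch in Section~\ref{sec:each-ub}.

\subsection{Lower Bound}\label{sec:each-lb}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:each}]
Let $b=\lfloor\sqrt\beta\rfloor$, let $q$ be the largest power of two with $q\le1/(700\eps)$, and let $H$ be a $q\times q$ Hadamard matrix.

\medskip
{\noindent\bf Construction of $G$.}
We encode a uniformly random $Z\in\{-1,1\}^{q\times q}$ as follows. Put $X=HZH^\top/q$. Each entry of $X$ has second moment $1$ and fourth moment at most $3$. Obtain $Y$ by replacing each entry of $20X$ with the nearest integer in $[-400,400]$. Each entry of $Y/20-X$ then has second moment at most $\frac1{1600}+\frac3{400}<0.01$. Put $Z'=H^\top YH/(20q)$. Since $H/\sqrt q$ is orthogonal, $\|Z'-Z\|_F=\|Y/20-X\|_F$. Hence a random entry of $Z'-Z$ has absolute value less than $1/2$ with probability at least $0.96$. Finally, add $401$ to each entry of $Y$ to get a matrix with entries in $[1,801]$.

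A gadget has sides $L$ and $R$, each consisting of $b$ blocks of $q$ vertices. Each of the $b^2$ pairs of blocks receives an independent matrix as above. Together they form an $L\times R$ matrix $W$. For $a\in L$ and $v\in R$, give $(a,v)$ weight $\beta W_{av}$ and give $(v,a)$ weight $W_{av}$. Take $\lfloor n/(2bq)\rfloor\ge1$ disjoint gadgets. Join one vertex of $L$ from each gadget, and all leftover vertices, by a bidirected path with unit weights. The graph is $\beta$-balanced, its weights are at most $801\beta\le n^2$, and it encodes at least $nbq/4=\Omega(n\sqrt\beta/\eps)$ random bits.

\medskip
{\noindent\bf Recovering a bit.}
Suppose Bob wants the entry $Z_{ij}$ for some pair of blocks, and let $W_0$ be the corresponding block of $W$. The signs in the columns $h_i$ and $h_j$ of $H$ split the two blocks into $A^+,A^-$ and $B^+,B^-$. For each of the four pairs $(A,B)$, Bob queries $S=A\cup(R\setminus B)$, using the value $0$ if $S$ is empty or equal to $V$. Writing $W(A,B)$ for a sum of entries,
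\[
\out_w(S)=(\beta+1)W(A,B)+W(L,R)-W(A,R)-W(L,B)+\kappa(A),
\]
where $\kappa(A)\le2$ counts path edges. Only the first term depends on both $A$ and $B$. So the alternating sum of the four values is $(\beta+1)h_i^\top W_0h_j$, which equals $20q(\beta+1)Z'_{ij}$ plus a known constant.

Each of the four values is at most $801\beta q^2+801b^2q^2+2\le1604\beta q^2$. By taking medians of $O(1)$ sketches, we may assume that each query fails with probability at most $0.01$. If none fails, Bob learns $Z'_{ij}$ with error at most $321\eps q<1/2$. He therefore finds $Z_{ij}$ with probability at least $0.92$, and Lemma~\ref{lem:index} completes the proof.
\end{proof}

\subsection{Expanding Partitions}\label{sec:parts}

Replace each vertex $a$ by two copies $a^+$ and $a^-$, and each edge $(a,b)$ by the undirected edge $\{a^+,b^-\}$ of the same weight. This gives a simple graph $\Gamma$ on $2n$ vertices. Let $\Gamma_j$ consist of the edges of weight at least $2^j$. An edge has \emph{class} $j$ if its weight lies in $[2^j,2^{j+1})$. Throughout, $k$ ranges over the powers of two in $[1,n]$.

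For a partition $\calP$ of the vertices of $\Gamma$, let $\calP(v)$ be the part containing $v$, and let $e_j(\calP)$ count the edges of $\Gamma_j$ between different parts. For fixed $k$, define a nondecreasing function $\phi$ by
\[
\phi(1)=0,\qquad \phi(s)=20k-10k\min\{1,(k/s)^{1/3}\}\quad(s\ge2),
\]
and put $\phi(\calP)=\sum_v\phi(|\calP(v)|)$.

\begin{lemma}\label{lem:expand}
Let $\theta\in\{1,2\}$, and suppose that no refinement of $\calP$ has a smaller value of $\theta e_j+\phi$. Let $P$ be a part with $|P|\ge2$. Then $\Gamma_j[P]$ has minimum degree at least $5k$. Moreover, every $Z\subset P$ of size $s\le|P|/2$ sends at least $k\min\{s,k^{1/3}s^{2/3}\}$ edges of $\Gamma_j$ to $P\setminus Z$.
\end{lemma}

\begin{proof}
Splitting off $Z$ lowers $\phi(\calP)$ by at least $s(\phi(|P|)-\phi(s))$, so at least half this many edges join $Z$ to $P\setminus Z$. The case $s=1$ gives the degree bound. If $s\le k$, each vertex of $Z$ then has at least $4k$ neighbors in $P\setminus Z$. If $s>k$, we use $\phi(2s)-\phi(s)=10k(1-2^{-1/3})(k/s)^{1/3}\ge2k(k/s)^{1/3}$.
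\end{proof}

Let $\calP_{j,k}$ minimize $\cost_j=e_j+\phi$ over all partitions. The \emph{level} of a class-$j$ edge is the largest $k$ for which its endpoints lie in one part of $\calP_{j,k}$, if there is such a $k$.

The partitions for different classes need not be nested, so we compare them through refinements. For $\ell\ge1$, let $\calR_{j,k,\ell}$ minimize $2e_{j+\ell}+\phi$ among the refinements of $\calP_{j,k}$. Say that $v$ is \emph{marked} for $(j,k,\ell)$ if
\[
|\calR_{j,k,\ell}(v)|\le\min\bigl\{\tfrac58|\calP_{j,k}(v)|,\ 4^\ell k\bigr\}.
\]
No vertex is marked for $\ell=0$. The point of the next lemma is that its bounds do not depend on the number of classes.

\begin{lemma}\label{lem:count}
At most $40n$ edges have no level, and at most $80kn$ edges have level $k$. For fixed $k$ and $\ell$, there are at most $80\ell2^\ell n$ pairs $(v,j)$ such that $v$ is marked for $(j,k,\ell)$.
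\end{lemma}

\begin{proof}
Fix $k$ and let $f_j=\cost_j(\calP_{j,k})$. The partition with one part shows that $f_j\le40kn$. If $\calP_{j,k}$ separates $m_j$ edges of class $j$, then
\[
f_j=\cost_{j+1}(\calP_{j,k})+m_j\ge f_{j+1}+m_j.
\]
Hence $\sum_jm_j\le40kn$. A class-$j$ edge with no level is separated by $\calP_{j,1}$. One of level $k$ has $5k\le n$ by Lemma~\ref{lem:expand}, and is separated by $\calP_{j,2k}$. This proves the first two claims.

Now write $\calP=\calP_{j,k}$, $\calR=\calR_{j,k,\ell}$, and $\Delta_j=\phi(\calP)-\phi(\calR)$. The choice of $\calR$ gives $e_{j+\ell}(\calR)-e_{j+\ell}(\calP)\le\Delta_j/2$. Therefore
\[
f_{j+\ell}\le\cost_{j+\ell}(\calR)\le\cost_{j+\ell}(\calP)-\Delta_j/2\le f_j-\Delta_j/2,
\]
and so $\sum_j\Delta_j\le80\ell kn$. Every vertex contributes a nonnegative amount to $\Delta_j$. A marked vertex with $|\calR(v)|=1$ contributes at least $10k$. Any other marked vertex has $|\calR(v)|>5k$ by Lemma~\ref{lem:expand}, and contributes at least $10k\bigl(1-(5/8)^{1/3}\bigr)4^{-\ell/3}\ge2^{-\ell}k$. The last claim follows.
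\end{proof}

A cut $S$ of $G$ induces a cut of $\Gamma$ of weight $\cut_w(S)$, by placing both copies of each vertex on the same side. Let $U=U(S)$ be as in Lemma~\ref{lem:coarse}, and let $\ell(j,k)$ be the least integer $\ell\ge0$ with $U<2^{j+\ell}k^2$.

\begin{lemma}\label{lem:dichotomy}
Let $P$ be a part of $\calP_{j,k}$ with $|P|\ge2$. Let $Z$ be the smaller of the two pieces into which the cut divides $P$, and put $s=|Z|$ and $\ell=\ell(j,k)$.
\begin{enumerate}
\item We have $s\le2^{3\ell/2}k$ and $s\le2^{\ell/2}\cdot2U/(2^jk)$.
\item If $v\in Z$ is not marked for $(j,k,\ell)$, then at least $k$ edges at $v$ cross the cut and have weight at least $2^{j+\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expand}, $k\min\{s,k^{1/3}s^{2/3}\}\le U/2^j<2^\ell k^2$. This gives $s<2^{3\ell/2}k$. If $\ell=0$, then $s<k$, and so $s\le U/(2^jk)$. If $\ell\ge1$, then $2^\ell k\le2U/(2^jk)$ by the minimality of $\ell$. This proves~(1).

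For $\ell=0$, claim~(2) follows from $s<k$ and the degree bound. Let $\ell\ge1$ and $R=\calR_{j,k,\ell}(v)$. Suppose first that $|R|\ge2$, so that $|R|>5k$. Fewer than $k^2$ edges of $\Gamma_{j+\ell}$ cross the cut. By Lemma~\ref{lem:expand}, either $|R\cap Z|<k$ or $|R\setminus Z|<k$. In the first case, the degree bound in $\Gamma_{j+\ell}[R]$ gives~(2). In the second case $|R|\le\frac54s$, and this also holds when $|R|=1$. But then $|R|\le\frac58|P|$ and $|R|\le\frac542^{3\ell/2}k\le4^\ell k$, so $v$ is marked.
\end{proof}

\subsection{Matching Upper Bound}\label{sec:each-ub}

\begin{lemma}\label{lem:variance}
Let $d\ge1$, and let $G$ be strongly connected with integer weights at most $n^c$. Using shared randomness, there is a sketch of expected size $O(nd+n\log^3n)$ that gives, for every cut $S$, an unbiased estimate of $\out_w(S)$ with variance $O(\out_w(S)\cut_w(S)/d^2)$.
\end{lemma}

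\begin{proof}
The \emph{star} $(v,j,k)$ is the set of edges at $v$ of class $j$ and level $k$. We consider only nonempty stars. Within a star we name an edge by its other endpoint $b$, write $w_b$ for its weight, and write $\delta$ for the number of edges. Each of $j$, $k$, and $\ell(j,k)$ takes $O(\log n)$ values, and we consider only these values of $\ell$.

\medskip
{\noindent\bf Construction of the sketch.}
We store the function $U$, the edges with no level, the partitions $\calP_{j,k}$, all marks, and the size and total weight of every star. This takes $O(n\log n)$ bits for each pair $(j,k)$, or $O(n\log^3n)$ bits in all.

For each star $(v,j,k)$ we also store an \emph{$\ell$-summary} for $\ell=0$, and for every $\ell$ such that $v$ is marked for $(j,k,\ell)$. Its parameters are
\[
\lambda=\frac{2^\ell k^2}{d^2},\qquad \mu=\max\{1,1/\lambda\},\qquad \tau=2^j\lambda,\qquad
B=\begin{cases}\lceil\delta\mu\rceil&\text{if }\ell=0,\\ \lceil2\cdot4^\ell k\mu\rceil&\text{if }\ell\ge1.\end{cases}
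\]
Round each $w_b$ to the grid $\tau$, obtaining $\hat w_b$. From the shared randomness, draw uniformly random functions $h$ and $\chi$ from the vertices of $\Gamma$ to $\{1,\dots,B\}$ and $\{-1,1\}$. The summary is the multiset of records $(h(b),\chi(b)\hat w_b/\tau)$ with $\hat w_b\ne0$. All random choices are independent, also between summaries.

\medskip
{\noindent\bf Size of the summaries.}
Fix $k$ and $\ell$. Label each record by its star, and encode all these records as one multiset. By Lemma~\ref{lem:count}, the level-$k$ stars have total size at most $160kn$, so the expected number of records is $O(kn\min\{1,1/\lambda\})$. The second coordinate of a record has $O(\mu)$ possible values. The number of possible labeled records is therefore $M^*=O((\ell+1)8^\ell kn\mu^2)$. For $\ell=0$ this uses the total size of the stars, and for $\ell\ge1$ it uses the bound on marked pairs.

A multiset of $M$ records can be written in $M\log_2\bigl(e(1+M^*/M)\bigr)+O(\log n)$ bits. This expression is increasing and concave in $M$. Apart from the $O(\log n)$ term, the expected number of bits is thus
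\[
O\bigl(kn\min\{1,1/\lambda\}\,(1+\ell+|\log\lambda|)\bigr).
\]
Write $k=xd$, so that $\lambda=2^\ell x^2$. Bound $\min\{1,1/\lambda\}$ by $\lambda^{-1/4}$ when $x\le1$, and by $\lambda^{-1}$ when $x>1$. The expression becomes
\[
O\bigl(nd\min\{x^{1/2},x^{-1}\}\,2^{-\ell/4}(1+\ell+|\log x|)\bigr),
\]
and its sum over all $k$ and $\ell$ is $O(nd)$.

\medskip
{\noindent\bf Estimating a cut.}
Call $a^+$ \emph{active} if $a\in S$, and call $a^-$ active if $a\notin S$. Every crossing edge at an active vertex corresponds to an edge leaving $S$. Conversely, both endpoints of an edge leaving $S$ are active.

For every $(j,k)$ and every part $P$ of $\calP_{j,k}$, the decoder computes the smaller piece $Z$ of $P$. For each active $v\in Z$ it considers the star $(v,j,k)$ and the quantity $t=\sum_{b\notin Z}w_b$. These quantities count every edge that leaves $S$ and has a level exactly once. The other edges are stored. It remains to estimate each $t$. Put $s=|Z|$ and $\ell=\ell(j,k)$.

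\emph{Case 1: $v$ is marked for $(j,k,\ell)$.} Use the $\ell$-summary. Put $\rho=|h(Z)|/B$, which is at most $\frac12\min\{1,\lambda\}$ by Lemma~\ref{lem:dichotomy}. The estimate is
\[
\hat t=\frac1{1-\rho}\sum_b\hat w_b\,\one[h(b)\notin h(Z)].
\]
Condition on the values of $h$ on $Z$. The terms with $b\in Z$ vanish. The others are independent, and each indicator has mean $1-\rho$. So $\hat t$ is unbiased, and
\[
\Var\hat t\le\sum_{b\notin Z}\Bigl(\frac{w_b^2+\tau w_b}{1-\rho}-w_b^2\Bigr)\le\sum_{b\notin Z}w_b(2\rho w_b+2\tau)\le4\lambda2^jt\le\frac{8Ut}{d^2}.
\]
The last step uses the minimality of $\ell\ge1$. These variances sum to at most $8U\out_w(S)/d^2$.

\emph{Case 2: $v$ is not marked for $(j,k,\ell)$.} Use the $0$-summary, for which $\lambda=k^2/d^2$, and put
\[
\hat t=\sum_bw_b-\sum_{z\in Z}\sum_b\chi(z)\chi(b)\hat w_b\,\one[h(z)=h(b)].
\]
The terms with $z=b$ add up to $\sum_{b\in Z}\hat w_b$. Given $\hat w$, the sum of the other terms has mean zero and variance at most $\frac{2s}B\sum_b\hat w_b^2$. So $\hat t$ is unbiased. Using $(1+\lambda)/\mu\le2\lambda$ and then Lemma~\ref{lem:dichotomy}(1),
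\[
\Var\hat t\le2^{j+1}\tau s+\frac{2s\delta}B(4+2\lambda)4^j=O(\lambda4^js)=O\Bigl(\frac U{d^2}\cdot2^{-\ell/2}\,2^{j+\ell}k\Bigr).
\]
We charge this to the heavy crossing edges at $v$. Let $n_i(v)$ count the crossing edges at $v$ of weight at least $2^i$, and let $F(v)$ be the total weight of the crossing edges at $v$. By Lemma~\ref{lem:dichotomy}(2), $k\le n_{j+\ell}(v)$. The triple $(\ell,j+\ell,k)$ determines the star at $v$. So the sum of $2^{-\ell/2}2^{j+\ell}k$ over the stars at $v$ in Case~2 is at most
\[
\sum_{\ell\ge0}2^{-\ell/2}\sum_{i\ge0}2^i\sum_{k\le n_i(v)}k\le8\sum_{i\ge0}2^in_i(v)\le16F(v).
\]
The sum of $F(v)$ over all active vertices is $2\out_w(S)$. Hence the variances in Case~2 also sum to $O(U\out_w(S)/d^2)$. The estimates for different stars are independent and $U\le2\cut_w(S)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:each}]
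Take $d=C\sqrt\beta/\eps$. Since $\cut_w\le2\beta\out_w$, Chebyshev's inequality bounds the failure probability by $0.1$. We abort if the sketch is more than $100$ times its expected size, which adds at most $0.01$. Finally, we remove the shared randomness by Newman's argument~\cite{New91}. There are $2^{n^{O(1)}}$ pairs $(G,S)$. By Hoeffding's inequality and a union bound, some fixed list of $n^{O(1)}$ random seeds has failure rate at most $0.2$ on every pair. The encoder picks a random seed from this list and stores its index in $O(\log n)$ bits.
\end{proof}

\section{For-All Cut Sketch}

This section proves Theorems~\ref{thm:all} and~\ref{thm:sparse}. After the lower bound, we define the barrier in Section~\ref{sec:barrier} and derive a rounding lemma in Section~\ref{sec:round}. We apply that lemma twice: first to delete edges, and then to shorten the weights that remain.

\subsection{Lower Bound}

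\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
Put $r=\lfloor n/2\rfloor$, $D=\lfloor10^{-4}\beta/\eps^2\rfloor\ge49$, and $a=\lfloor r/D\rfloor\ge4\eps^2n/\beta$.

\medskip
{\noindent\bf Construction of the graphs.}
Split $V$ into $L$ and $R$ with $|L|=r$, and fix $D$ disjoint groups of size $a$ in $R$. A word in $\{1,\dots,a\}^{rD}$ assigns to each $v\in L$ a set $N(v)$ with one vertex from each group. Join $v$ to each vertex of $N(v)$ by an edge of weight $\beta$, and add the reverse edge with weight $1$. Also add a fixed bidirected Hamiltonian path with unit weights. The resulting graph is $\beta$-balanced.

A Hamming ball of radius $rD/2$ contains at most $2^{rD}a^{rD/2}$ words. So we can greedily choose $(a/4)^{rD/2}$ words with pairwise distances at least $rD/2$.

\medskip
{\noindent\bf Separating two graphs.}
Take two chosen words, with neighborhoods $N,N'$ and weights $w,w'$. Form $T\subseteq R$ by including each vertex independently with probability $1/(2\beta)$, and put
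\[
\Delta_v=|N(v)\cap T|-|N'(v)\cap T|.
\]
If $N(v)$ and $N'(v)$ differ in $\delta_v$ groups, then $\Delta_v$ is a sum of $\delta_v$ independent symmetric variables with values in $\{-1,0,1\}$. Its variance $V_v$ lies in $[\delta_v/(2\beta),D/\beta]$, and $\E\Delta_v^4\le3V_v^2+V_v$. Since $3D/\beta+1\le(0.02/\eps)^2$, H\"older's inequality gives
\[
\E|\Delta_v|\ge\frac{(\E\Delta_v^2)^{3/2}}{(\E\Delta_v^4)^{1/2}}\ge\frac{V_v}{\sqrt{3V_v+1}}\ge\frac{25\eps\delta_v}\beta .
\]
(When $\delta_v=0$ the final bound is trivial.)

Let $A=\{v\in L:\Delta_v>0\}$ and $S=A\cup(R\setminus T)$. Apart from the path, the edges leaving $S$ go from $A$ to $T$ or from $R\setminus T$ to $L\setminus A$. Since $|N(v)|=|N'(v)|=D$,
\[
\out_w(S)-\out_{w'}(S)=\beta\sum_{v\in A}\Delta_v-\sum_{v\in L\setminus A}\Delta_v\ge\beta\sum_{v\in L}\max\{\Delta_v,0\}.
\]
By symmetry of $\Delta_v$ and $\sum_v\delta_v\ge rD/2$, the right side has expectation at least $6.25\,\eps rD$. On the other hand, each of the two cut values has expectation at most $rD/2+rD+n\le2.5\,rD$. So for some $T$,
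\[
\out_w(S)-\out_{w'}(S)>\eps\bigl(\out_w(S)+\out_{w'}(S)\bigr),
\]
and no number is a correct answer on $S$ for both graphs.

Given a for-all sketch, fix all of its random choices so that it succeeds on at least $2/3$ of the chosen graphs. These graphs have distinct sketches. One of the sketches therefore has $\Omega(rD\log(a/4))=\Omega\bigl(\frac{n\beta}{\eps^2}\log\frac{\eps^2n}\beta\bigr)$ bits.
\end{proof}

\subsection{An Entropic Barrier for Directed Cuts}\label{sec:barrier}

In this subsection and the next, logarithms are natural. Let $\calH=\{y\in\R^V:\sum_vy_v=0\}$ and $N=\dim\calH=n-1$, and write $y(S)=\sum_{v\in S}y_v$. For a real function $F$ on the cuts, define
\[
Q(F)=\{y\in\calH:y(S)\le F(S)\text{ for all cuts }S\},\qquad
\Phi(F)=\inf_{\xi\in\calH}\ \log\int_{Q(F)}e^{-\langle\xi,y\rangle}\,dy .
\]
The polytope $Q(F)$ is bounded. If $F(S)\le0$ for some $S$, then $Q(F)$ lies in a halfspace through the origin, and $\Phi(F)=-\infty$. If $F>0$, then the origin is an interior point, and the infimum is finite and attained.

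For fixed $\xi$, the integral is continuous in $F$. It is log-concave in $F$ by the Pr\'ekopa--Leindler inequality. Taking the infimum shows that $\Phi$ is upper semicontinuous and concave. A change of variables gives $\Phi(\gamma F)=\Phi(F)+N\log\gamma$ for $\gamma>0$.

Suppose $F>0$, and let $\xi$ attain the infimum. Let $\mu$ be the measure on all of $\calH$ with density proportional to $e^{-\langle\xi,y\rangle}$, scaled so that $\mu(Q(F))=1$. By the optimality of $\xi$, the restriction of $\mu$ to $Q(F)$ has mean zero.

For a cut $S$, integrate the density of $\mu$ over the face $Q(F)\cap\{y(S)=F(S)\}$ with respect to $(N-1)$-dimensional measure. Divide by the length of the projection of $\one_S$ onto $\calH$, and call the result $\pi_S\ge0$. Thus a constant vector field $v\in\calH$ has outward $\mu$-flux $\pi_S\,v(S)$ through this face. Different cuts have different outer normals. For a function $g$ on cuts, put $\pi(g)=\sum_S\pi_Sg(S)$. For $e=(a,b)$, put
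\[
p_e=\pi(c_{(a,b)}),\qquad \sigma_e=\pi(c_{(a,b)}+c_{(b,a)}).
\]

\begin{lemma}\label{lem:edge}
There are universal constants $c_0,C_1>0$ such that, if $F>0$ and $|t|\sigma_e\le c_0$, then
\[
\Phi(F+tc_e)\ge\Phi(F)+tp_e-C_1t^2p_e\sigma_e .
\]
\end{lemma}

\begin{proof}
Write $Q=Q(F)$, $p=p_e$, $\sigma=\sigma_e$, and $v=\one_a-\one_b$. Use coordinates $y=z+rv$ with $z\perp v$. Then $d\mu=m(z)e^{-\theta r}\,dr\,dz$ for some function $m$ and number $\theta$. Over each point $z$ of its projection, $Q$ is an interval $\alpha(z)\le r\le\omega(z)$. Define $d\nu=m(z)e^{-\theta\omega(z)}dz$ on this projection.

The number $v(S)$ is $1$ if $e$ leaves $S$, $-1$ if $e$ enters $S$, and $0$ otherwise. Computing the flux of $v$ through the upper and lower boundaries of $Q$ gives
\[
\int d\nu=p,\qquad \int m(z)e^{-\theta\alpha(z)}dz=\sigma-p .
\]
Integrating along the intervals gives $\theta=\theta\mu(Q)=(\sigma-p)-p$. In particular $\sigma>0$ and $|\theta|\le\sigma$.

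Let $Q_t$ be the set whose interval over $z$ is $\alpha(z)\le r\le\omega(z)+t$. If $t\ge0$, then $Q_t=Q+[0,t]v$, and if $t<0$, then $Q_t=Q\cap(Q+tv)$. In both cases $Q_t\subseteq Q(F+tc_e)$. It suffices to show that every linear function $X$ on $\calH$ satisfies
\begin{equation}\label{eq:goal}
\int_{Q_t}e^X\,d\mu\ge1+tp-O(t^2p\sigma).
\end{equation}
Indeed, we can then take logarithms, using $\log(1+x)\ge x-x^2$ for $|x|\le1/2$ and $p\le\sigma$. We write $e^X=1+X+(e^X-1-X)$ and treat the three terms in turn. Put $s^2=\int_QX^2d\mu$.

\medskip
{\noindent\bf The constant term.}
The sets $Q$ and $Q_t$ differ only inside the layer $T$ in which $r$ lies between $\omega(z)$ and $\omega(z)+t$. Since $|t\theta|\le1$, we have $\mu(T)\le3|t|p$ and
\[
\mu(Q_t)\ge1+p\int_0^te^{-\theta r}dr\ge1+tp-t^2p\sigma .
\]
This proves~\eqref{eq:goal} for $X=0$, so assume $s>0$.

\medskip
{\noindent\bf The linear term.}
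Let $\hat Q=Q+[-1/\sigma,1/\sigma]v$. The density of $\mu$ changes by a factor of at most $3$ under a shift by $rv$ with $|r|\le1/\sigma$. Hence $\mu(\hat Q)\le1+3(p+(\sigma-p))/\sigma=4$. The normalized restriction of $\mu$ to $\hat Q$ is log-concave. By Chebyshev's inequality on $Q$, it gives mass at least $3/16$ to $\{|X|\le2s\}$. Lemma~\ref{lem:smallball} then implies $\int_{\hat Q}X^2d\mu=O(s^2)$.

Let $M(z)$ be the maximum of $|X(z+(\omega(z)+r)v)|$ over $|r|\le1/\sigma$. Since $X$ is affine in $r$,
\[
M(z)^2\le C\sigma\int_0^{1/\sigma}X\bigl(z+(\omega(z)+r)v\bigr)^2dr .
\]
Integrating gives $\int M^2d\nu=O\bigl(\sigma\int_{\hat Q}X^2d\mu\bigr)=O(\sigma s^2)$. We now use $\int_QX\,d\mu=0$, and apply Cauchy--Schwarz to $\nu$, whose mass is $p$:
\[
\Bigl|\int_{Q_t}X\,d\mu\Bigr|\le\int_T|X|\,d\mu\le3|t|\int M\,d\nu\le C|t|\sqrt{p\sigma}\,s .
\]

\medskip
{\noindent\bf The remainder.}
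By Lemma~\ref{lem:smallball}, $|X|=\Omega(s)$ on a subset of $Q$ of measure at least $1/2$. For small $c_0$, the layer $T$ has measure at most $1/4$. Since $e^x-1-x=\Omega(\min\{|x|,x^2\})$ for all real $x$, there is a universal constant $c_2>0$ with
\[
\int_{Q_t}(e^X-1-X)\,d\mu\ge c_2\min\{s,s^2\}.
\]

Finally, put $\kappa=C|t|\sqrt{p\sigma}$. For small $c_0$ we have $\kappa\le c_2$. Then $c_2\min\{s,s^2\}-\kappa s\ge-\kappa^2/(4c_2)$ for all $s>0$, which proves~\eqref{eq:goal}.
\end{proof}

\subsection{Linear-Size Sparsifiers}\label{sec:round}

\begin{lemma}[Partial Rounding]\label{lem:round}
There is a universal constant $C_0$ with the following property. Let $g>0$ be a nonnegative combination of the functions $c_e$. Let $x\ge0$ and $\tau>0$ be vectors on a set of $m\ge1$ edges, such that
\[
\out_x\le g,\qquad \cut_\tau\le Kg,\qquad \eta:=C_0\sqrt{Kn/m}\le1
\]
for some $K>0$. Then we can adaptively choose $\lceil m/2\rceil$ distinct edges $e$, rounding each $x_e$ to the grid $\tau_e$ as it is chosen, so that with probability at least $0.9$ the resulting vector $x'$ satisfies $|\out_{x'}-\out_x|\le\eta g$.
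\end{lemma}

\begin{proof}
Put $\Lambda=6N/\eta$. For a function $D$ on the cuts, define
\[
\Psi(D)=\max_{\gamma\ge0}\ \bigl[\Phi(\gamma g+D)+\Phi(\gamma g-D)-\Lambda\gamma\bigr].
\]
By concavity, the bracket is at most $2\Phi(g)+2N\log\gamma-\Lambda\gamma$, with equality when $D=0$. The bracket is upper semicontinuous, and it is finite for large $\gamma$. So the maximum is attained and finite, and a maximizer satisfies $|D|<\gamma g$. For $D=0$ the maximizer is $\eta/3$. If the maximizer for $D$ is $\gamma=y\eta/3$, then
\begin{equation}\label{eq:deficit}
\Psi(0)-\Psi(D)\ge2N(y-1-\log y)\ge0 .
\end{equation}
In particular, $\Psi(0)-\Psi(D)\le N$ implies $y\le3$, and hence $|D|\le\eta g$.

Let $D=\out_{x'}-\out_x$ for the current vector $x'$, and let $\gamma$ be a maximizer. Let $\pi^+$ and $\pi^-$ be the face weights of $F^\pm=\gamma g\pm D$. From now on $\pi=\pi^++\pi^-$, and $p_e,\sigma_e$ are defined from this sum.

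We claim that $\pi(g)\le\Lambda$. Write $g=\sum_{i=1}^qg_i$, where each $g_i$ is a positive multiple of some $c_e$. By concavity and Lemma~\ref{lem:edge}, as $h\downarrow0$,
\[
\Phi(F^\pm+hg)\ge\frac1q\sum_{i=1}^q\Phi(F^\pm+qhg_i)\ge\Phi(F^\pm)+h\pi^\pm(g)-O(h^2).
\]
So if $\pi(g)>\Lambda$, a small increase in $\gamma$ would increase the bracket. This proves the claim.

It follows that $\sum_ex_ep_e=\pi(\out_x)\le\Lambda$ and $\sum_e\tau_e\sigma_e=\pi(\cut_\tau)\le K\Lambda$. Before each step, more than $m/2$ edges have not been chosen. By Markov's inequality, one of them satisfies both
\[
x_ep_e\le\frac{4\Lambda}m\qquad\text{and}\qquad\tau_e\sigma_e\le\frac{4K\Lambda}m .
\]
Choose this edge. Rounding changes $x_e$ by an amount $t$ with $\E t=0$, $\E t^2\le x_e\tau_e$, and $|t|\sigma_e\le4K\Lambda/m\le24/C_0^2\le c_0$. Keep $\gamma$ fixed and apply Lemma~\ref{lem:edge} to $F^++tc_e$ and $F^--tc_e$. The terms linear in $t$ have mean zero, so
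\[
\E\,\Psi(D+tc_e)\ge\Psi(D)-C_1(x_ep_e)(\tau_e\sigma_e)\ge\Psi(D)-\frac{16C_1K\Lambda^2}{m^2}.
\]
There are at most $m$ steps. At the end, the expectation of $\Psi(0)-\Psi(D)$ is therefore at most $16C_1K\Lambda^2/m\le576C_1N/C_0^2$, which is at most $N/10$ for large $C_0$. By~\eqref{eq:deficit} this random variable is nonnegative, so it is at most $N$ with probability at least $0.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By treating the weakly connected components separately, we may assume that $g=\out_w+\cut_w/\beta$ is positive. Start with $x=w$. We maintain $|\out_x-\out_w|\le\eps g$. This gives $\out_x\le2g$ and
\[
\cut_x(S)\le2g(S)+2g(V\setminus S)\le6\cut_w(S)\le6\beta g(S).
\]
Suppose $x$ has $m>Cn\beta/\eps^2$ nonzero entries. Apply Lemma~\ref{lem:round} to these entries, with $\tau=2x$, $K=6\beta$, and $2g$ in place of $g$. Each chosen edge is deleted or doubled by a fair coin. With probability at least $1/2$, at least half of the chosen edges are deleted. So some outcome leaves at most $3m/4$ edges and changes $\out_x$ by at most $2C_0\sqrt{6\beta n/m}\,g$.

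Repeat until at most $Cn\beta/\eps^2$ edges remain. The error bounds grow geometrically from one round to the next. For large $C$ their sum is at most $\eps g$, which also maintains the invariant. If $G$ is $\beta$-balanced, then $g\le3\out_w$, which gives the last assertion.
\end{proof}

\subsection{Matching Upper Bound}

Writing each weight of a sparsifier with $O(\log n)$ bits is too expensive when $\beta/\eps^2$ is close to $n$. We instead round the weights to a grid that the decoder can compute by itself.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
By Theorem~\ref{thm:sparse}, there is a vector $x$ with $|\out_x-\out_w|\le\frac\eps2\out_w$ whose support $E'$ has size $m\le m_0:=Cn\beta/\eps^2$. We store $E'$, which takes $O(m_0\log(2+n^2/m_0))$ bits. We also store the function $U$ of Lemma~\ref{lem:coarse}.

\medskip
{\noindent\bf Choosing the grid.}
Let $\tau\in\R_{>0}^{E'}$ maximize $\sum_e\log\tau_e$ subject to $\cut_\tau\le U$. The maximizer exists and is unique, so the decoder can find it from $E'$ and $U$. The vector $x/2$ is feasible. First-order optimality in its direction gives
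\begin{equation}\label{eq:grid}
\sum_{e\in E'}\frac{x_e}{\tau_e}\le2m .
\end{equation}
Put $g=2\out_w$. Then $\out_x\le g$ and $\cut_\tau\le2\cut_w\le2\beta g$.

\medskip
{\noindent\bf Rounding the weights.}
We proceed in rounds $i=0,1,\dots$ until every edge has been rounded once. In round $i$ there are $m_i=\lfloor m/2^i\rfloor$ unrounded edges. Put $\kappa_i=(m_i/m_0)^2$. Apply Lemma~\ref{lem:round} to these edges, with grid $\kappa_i\tau$ and $K=2\beta\kappa_i$, and take a successful outcome. The error in this round is at most $\eta_ig$, where $\eta_i=C_0\sqrt{2\beta nm_i}/m_0$. For large $C$,
\[
\sum_i\eta_i\le4C_0\sqrt{2\beta n/m_0}\le\eps/4 .
\]
So the rounded vector approximates $\out_w$ within a factor of $1\pm\eps$.

\medskip
{\noindent\bf Size of the sketch.}
For each edge we store its round $i\le\log_2(m_0/m_i)$ and its new weight divided by $\kappa_i\tau_e$. The latter is an integer that is at most $1+x_e/(\kappa_i\tau_e)$. With a prefix-free code, the edge takes $O(1+\log(m_0/m_i)+x_e/\tau_e)$ bits. The numbers $m_i\le m_0$ decrease geometrically, so by~\eqref{eq:grid} all the weights together take $O(m_0)$ bits.

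The total is $O(m_0\log(2+n^2/m_0)+n\log n)$. Put $k=\beta/\eps^2\in[1,n/2]$. Then $\log n=O(k\log(n/k))$ and $\log(2+n^2/m_0)=O(\log(n/k))$. Hence the sketch has $O(nk\log(n/k))$ bits, as required.
\end{proof}

\end{document}
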